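\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}

\title{Rough Collisions Seen from the Point of Contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A disk carrying well-spaced point asperities strikes a wall with a periodic microstructure. Rudzis classified the collision laws that arise when the scale of the microstructure tends to zero fast enough. They conserve the rolling component of the velocity, and they act on the remaining angle by an arbitrary Markov kernel that is reversible for the cosine law. We give a short, self-contained proof of this classification and of the accompanying convergence theorems, under the original hypotheses. We follow the one asperity that touches the wall, whose rescaled equations of motion extend continuously to scale zero. Every reversible kernel is then realized by means of an explicit pair of mirrors.
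\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

\subsubsection{Friction from geometry}

An elastic collision with a smooth wall leaves the spin of a smooth disk unchanged. If both bodies are rough, what looks like one collision is a rapid series of frictionless impacts between asperities, and these can exchange translational and rotational energy. One would like to know which macroscopic collision rules can be produced in this way.

Rudzis [\ref{Rud}] answered this question for a disk whose asperities are isolated points, called satellites. The rules he found include the no-slip collisions of [\ref{BG}] and many random ones. Their ergodic properties are studied in [\ref{Rud2}].

\subsubsection{Informal description}

Let the disk have unit radius, mass $m$, moment of inertia $J$, linear velocity $(v_1,v_2)$ and angular velocity $\omega$. In the limit of fine roughness, a collision conserves the energy and the quantity $J\omega-mv_1$. These determine the outgoing velocity up to one angle. That angle is distributed as if a point particle had been reflected from the same wall, compressed horizontally by the factor $(1+m/J)^{1/2}$.

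The proof in [\ref{Rud}], the only one we know of, compares the three-dimensional configuration space with a cylinder. It requires an intermediate collision law, estimates on a correcting diffeomorphism and its Jacobian, and explicit error bounds at each reflection. For the converse it appeals to the construction in [\ref{ABS}].

We use two observations in place of this comparison. First, the rescaled motion of the lowest satellite depends continuously on the roughness scale, even at scale zero. Second, once the orientation and velocity of the disk are fixed, its approach to the wall is a pure translation in the horizontal variable. We can therefore hold fixed the point of the period at which the satellite arrives, pass to the limit along one trajectory at a time, and finish by bounded convergence.

\subsubsection{Organization of the paper}

In \S\ref{ss_billiards} we state two facts about planar billiards and discuss their history. The model and the main results are in \S\ref{ss_model}. We study the motion of one satellite in \S\ref{s_sat} and prove the main results in \S\ref{s_main}. The planar facts are proved in \S\ref{s_plane}. No result of [\ref{Rud}], [\ref{ABS}] or [\ref{Pla}] is assumed.

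\subsection{Rough billiards}\label{ss_billiards}

\subsubsection{Notation and conventions}

Write $e(\theta)=(\cos\theta,\sin\theta)$, let $L$ be the horizontal axis of $\R^2$, and let $\mu(\mathrm{d}\theta)=\sin\theta\dd\theta$ on $(0,\pi)$.

On a space with a reference measure $\Lambda$, we identify a Markov kernel $\KK$ with the measure $\Lambda(\mathrm{d}z)\KK(z,\mathrm{d}z')$ on pairs. The kernel is \emph{symmetric} if this measure is invariant under interchange of $z$ and $z'$. Kernels \emph{converge} if these measures converge against continuous functions of compact support. On the spaces used here this convergence is metrizable [\ref{Kal}, Theorem A2.3].

Let $\mathcal{S}$ be the set of symmetric measures on $(0,\pi)^2$ with marginals $\mu$. It is tight and closed, hence weakly compact. The formula
\[
\nu(\mathrm{d}\theta\dd\theta')=\mu(\mathrm{d}\theta)\,\wt\PP_\nu(\theta,\mathrm{d}\theta')
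\]
identifies $\mathcal{S}$ with the set of kernels on $(0,\pi)$ that are symmetric with respect to $\mu$.

\subsubsection{Periodic walls}

A \emph{cell} is a set $\Sigma\subset\R^2$, invariant under translation by $(1,0)$, with the following properties. These are the conditions of [\ref{Rud}], lifted from the cylinder to the plane.
\begin{enumerate}[label=B\arabic*.]
\item $\Sigma$ is the closure of its interior.
\item The complement of $\Sigma$ is connected.
\item $\R\times(-\infty,-1]\subset\Sigma\subset\R\times(-\infty,0]$.
\item $\partial\Sigma$ consists of the integer translates of finitely many compact embedded $C^2$ arcs, which meet only at endpoints. An arc that meets $L$ away from its endpoints lies in $L$.
\item $\Sigma$ contains a path from $(0,0)$ to $(\ell,0)$ for some integer $\ell\geq1$.
\end{enumerate}
Endpoints of arcs are called \emph{corners}. Near any other boundary point, $\Sigma$ occupies exactly one side of an arc, by B1. A reflection is \emph{regular} if it is transversal and does not occur at a corner.

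Let a point particle arrive from above at $(x,0)$ with velocity $-e(\theta)$, $0<\theta<\pi$, and reflect specularly from $\epsilon\Sigma$. Its trajectory is \emph{regular} if it leaves $L$ for the upper half-plane after finitely many reflections, all regular. If it leaves from $(x',0)$ with velocity $e(\theta')$, we put $P^{\Sigma,\epsilon}(x,\theta)=(x',\theta')$. We write $\PP^{\Sigma,\epsilon}$ for the associated deterministic kernel, with reference measure $\Lambda^1=\mathrm{d}x\,\mu(\mathrm{d}\theta)$.

Following Feres [\ref{Fer}], we average over one period. Take $\epsilon=1$, and let $\nu^\Sigma$ be the image under $(x,\theta)\mapsto(\theta,\theta')$ of the restriction of $\Lambda^1$ to $[0,1)\times(0,\pi)$. For $\nu\in\mathcal{S}$, put
\[
\PP_\nu(x,\theta;\mathrm{d}x'\dd\theta')=\delta_x(\mathrm{d}x')\,\wt\PP_\nu(\theta,\mathrm{d}\theta').
\]

\begin{proposition}\label{p_basic}
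The following hold even if the depth $1$ in B3 is replaced by any finite depth.

(i) Almost every trajectory is regular, and $\nu^\Sigma\in\mathcal{S}$.

(ii) If $\nu^{\Sigma_i}\to\nu$ and $\epsilon_i\to0$, then $\PP^{\Sigma_i,\epsilon_i}\to\PP_\nu$.
\end{proposition}

Part (i) is standard, and part (ii) is essentially [\ref{Rud}, Lemma 2.1].

\subsubsection{Characterization of rough reflection laws}

\begin{proposition}\label{p_dense}
As $\Sigma$ ranges over all cells, the measures $\nu^\Sigma$ are dense in $\mathcal{S}$.
\end{proposition}

Up to the precise class of walls, this is due to Plakhov [\ref{Pla}] and, independently, to Angel, Burdzy and Sheffield [\ref{ABS}]. Our proof keeps the architecture of [\ref{ABS}]. Bundles of rays are exchanged in pairs by detached mirrors, different pairs are placed at different scales, and copies of the resulting hollow are packed along a line.

The simplification lies in the mirrors. Those of [\ref{ABS}] are elliptic, and they exchange thin bundles approximately. Ours exchange two whole intervals of directions exactly, so no ray-tracing estimates are needed. Two mirrors that return rays to their source form what Tabachnikov [\ref{Tab2}] calls a spherical periscope. We obtain ours from the logarithmic transport cost that is familiar in reflector design [\ref{GO}, \ref{Wang}].

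\subsection{Disk and wall model}\label{ss_model}

\subsubsection{Rigid body system}

Fix $m,J>0$ and a function $\rho=\rho(\epsilon)>0$ such that $2\pi/\rho$ is an integer and
\begin{equation}\label{e_rho}
\rho\to0,\qquad \epsilon/\rho^2\to0\qquad\text{as }\epsilon\to0.
\end{equation}
The wall is $W=\epsilon\Sigma-(0,1)$. In the configuration $y=(x_1,x_2,\alpha)$, the disk consists of the satellites
\[
\bigl(x_1+\sin(\alpha+k\rho),\;x_2-\cos(\alpha+k\rho)\bigr),\qquad 0\leq k<2\pi/\rho,
\]
and an inner body lying within distance $1-2\rho^2$ of the center $(x_1,x_2)$.

The configuration space $\mathcal{M}\subset\R^3$ is the closure of the set of $y$ for which the disk misses $W$. Velocities $w=(v_1,v_2,\omega)$ carry the inner product
\[
\langle w,w'\rangle=mv_1v_1'+mv_2v_2'+J\omega\omega'.
\]
The system evolves as the billiard in $\mathcal{M}$, with reflections that are specular for this inner product.

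\subsubsection{Collision laws}

Let $\mathbf{P}=\{y:x_2=0\}$ and $\mathbb{S}^2_+=\{w:\|w\|=1,\ v_2>0\}$. Start the billiard at $y\in\mathbf{P}$ with velocity $-w$, where $w\in\mathbb{S}^2_+$. The \emph{collision law} $K^{\Sigma,\epsilon}(y,w)$ is its state when it first returns to $\mathbf{P}$. Where this is undefined we set $K^{\Sigma,\epsilon}(y,w)=(y,w)$. (The exceptional set is null by [\ref{Rud}, \S4.3], but we shall not need this.) The associated deterministic kernel is $\KK^{\Sigma,\epsilon}$.

The vectors
\[
\chi^\perp=\frac{(m^{-1},0,J^{-1})}{(m^{-1}+J^{-1})^{1/2}},\qquad
\widehat e_2=\frac{(0,1,0)}{m^{1/2}},\qquad
\chi=\frac{(-1,0,1)}{(m+J)^{1/2}}
\]
are orthonormal, and $\chi$ is the velocity of a rolling disk. Define coordinates $(\theta,\psi)\in(0,\pi)^2$ on $\mathbb{S}^2_+$ by
\[
w=\sin\psi\,(\cos\theta\,\chi^\perp+\sin\theta\,\widehat e_2)+\cos\psi\,\chi .
\]
The reference measure on $\mathbf{P}\times\mathbb{S}^2_+$ is the billiard measure. Up to an immaterial constant, it is
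\[
\Lambda^2=\sin\theta\,\sin^2\psi\dd y\dd\theta\dd\psi,\qquad \mathrm{d}y=\mathrm{d}x_1\dd\alpha .
\]
For $\nu\in\mathcal{S}$, define
\begin{equation}\label{e_K}
\KK_\nu(y,\theta,\psi;\mathrm{d}y'\dd\theta'\dd\psi')
=\delta_y(\mathrm{d}y')\,\wt\PP_\nu(\theta,\mathrm{d}\theta')\,\delta_{\pi-\psi}(\mathrm{d}\psi').
\end{equation}
This kernel is symmetric with respect to $\Lambda^2$, because $\nu$ is symmetric and $\sin(\pi-\psi)=\sin\psi$.

\subsubsection{Main results}

Put
\[
\lambda=(1+m/J)^{1/2},\qquad
\wt\Sigma=\{(x_1,\lambda x_2):(x_1,x_2)\in\Sigma\},\qquad
\wt\epsilon=\epsilon/\lambda .
\]
Thus $\wt\epsilon\,\wt\Sigma$ is $\epsilon\Sigma$ compressed horizontally by the factor $\lambda$. The set $\wt\Sigma$ has depth at most $\lambda$, so Proposition \ref{p_basic} applies to it. The next three statements are Theorems 1.27, 1.28 and 1.31 of [\ref{Rud}].

\begin{theorem}[Pure scaling]\label{t_scaling}
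Let $\Sigma$ be a cell and let $\nu=\nu^{\wt\Sigma}$. For every sequence $\epsilon_i\to0$,
\[
\KK^{\Sigma,\epsilon_i}\to\KK_\nu\qquad\text{and}\qquad\PP^{\wt\Sigma,\wt\epsilon_i}\to\PP_\nu .
\]
\end{theorem}

\begin{theorem}[Dichotomy]\label{t_dich}
Given cells $\Sigma_i$, one can choose $b_1\geq b_2\geq\cdots>0$ so that exactly one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item The kernels $\KK^{\Sigma_i,\epsilon_i}$ converge to one and the same Markov kernel along every sequence $\epsilon_i\to0$ with $0<\epsilon_i\leq b_i$.
\item They converge along no such sequence.
\end{enumerate}
\end{theorem}

For each sequence of cells, fix any numbers $b_i$ with this property. Let $\mathcal{A}_0$ be the set of all limits that occur in case (A).

\begin{theorem}[Classification]\label{t_class}
We have $\mathcal{A}_0=\{\KK_\nu:\nu\in\mathcal{S}\}$. In particular, every member of $\mathcal{A}_0$ is symmetric with respect to $\Lambda^2$. If the cells $\Sigma_i$ satisfy (A) with limit $\KK_\nu$, then $\PP^{\wt\Sigma_i,\wt\epsilon_i}\to\PP_\nu$ for every sequence $\epsilon_i\to0$.
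\end{theorem}

\subsubsection{Outline of proof of main results}

\textit{Step 1.} We magnify the motion of one satellite by $\epsilon^{-1}$. The resulting system makes sense at $\epsilon=0$, where it is the planar billiard outside $\wt\Sigma$ (Lemma \ref{l_zero}). Its regular trajectories depend continuously on $\epsilon$ and on the initial state (Lemma \ref{l_cont}).

\textit{Step 2.} A typical collision lasts for a time $O(\rho^2)$, which is too short for a second satellite to reach the wall. Step 1 therefore describes the whole collision (Lemma \ref{l_one}). Integration gives Theorem \ref{t_scaling}.

\textit{Step 3.} A diagonal argument and Proposition \ref{p_dense} give the other two theorems.

The magnification, the reduction to a planar billiard in a compressed wall, and the diagonal argument are ideas from [\ref{Rud}]. What differs is the passage to the limit.

\section{Elementary Properties of the One-Satellite System}\label{s_sat}

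\subsection{Equations of motion}

Select a satellite, and let $\beta\equiv\alpha+k\rho \pmod{2\pi}$ be its angle from the downward vertical. It lies in $W$ exactly when the point
\begin{equation}\label{e_q}
q=\epsilon^{-1}(x_1+\sin\beta,\;x_2+1-\cos\beta)
\end{equation}
lies in $\Sigma$. In the time variable $s=t/\epsilon$, free motion is given by
\begin{equation}\label{e_free}
\frac{\mathrm{d}q}{\mathrm{d}s}=V_\beta w:=(v_1+\omega\cos\beta,\;v_2+\omega\sin\beta),\qquad
\frac{\mathrm{d}\beta}{\mathrm{d}s}=\epsilon\omega,\qquad
\frac{\mathrm{d}w}{\mathrm{d}s}=0 .
\end{equation}

Suppose that $q\in\partial\Sigma$ is not a corner, and that no other part of the disk touches $W$. Locally $\Sigma=\{f\leq0\}$, where $f$ is $C^2$ and $n=\nabla f\neq0$. Then $\mathcal{M}$ is locally $\{y:f(q(y))\geq0\}$. Its normal is parallel to $V_\beta^*n$, where the adjoint is taken with respect to $\langle\cdot,\cdot\rangle$ on $\R^3$ and the Euclidean product on $\R^2$. Hence the impact rule is
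\begin{equation}\label{e_impact}
w\mapsto w-2\,\frac{\langle w,V_\beta^*n\rangle}{\|V_\beta^*n\|^2}\,V_\beta^*n .
\end{equation}
The denominator is nonzero because $V_\beta$ is onto. The rule preserves $\|w\|$ and reverses the sign of $n\cdot V_\beta w=\mathrm{d}f(q)/\mathrm{d}s$.

We call (\ref{e_free})--(\ref{e_impact}) the \emph{one-satellite system}. Its state is $(q,\beta,w)$. Neither the obstacle $\Sigma$ nor the impact rule involves $\epsilon$, and the system is defined for $\epsilon=0$ as well.

\subsection{The system at scale zero}

Let $\Pi w=(\langle w,\chi^\perp\rangle,\langle w,\widehat e_2\rangle)\in\R^2$.

\begin{lemma}\label{l_zero}
If $\epsilon=\beta=0$, then $\langle w,\chi\rangle$ is constant, and $(q_1,\lambda q_2)$ follows a specular billiard trajectory outside $\wt\Sigma$, with velocity $\lambda m^{-1/2}\,\Pi w$.
\end{lemma}

\begin{proof}
Let $G=\operatorname{diag}(1,\lambda)$. From the definitions, $\Pi w=m^{1/2}(\lambda^{-1}(v_1+\omega),v_2)$. Hence $GV_0=\lambda m^{-1/2}\,\Pi$, which gives the velocity of $Gq$. Taking adjoints,
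\[
V_0^*n=\lambda m^{-1/2}\,\Pi^*(G^{-1}n).
\]
The map $\Pi^*$ is an isometry of $\R^2$ onto the plane orthogonal to $\chi$, and $G^{-1}n$ is normal to the boundary of $G\Sigma=\wt\Sigma$. So (\ref{e_impact}) fixes $\langle w,\chi\rangle$ and reflects $\Pi w$ specularly.
\end{proof}

Let $\xi\in[0,1)$, and let $w\in\mathbb{S}^2_+$ have coordinates $(\theta,\psi)$. The \emph{reference motion} of $(\xi,w)$ is the motion with $\epsilon=\beta=0$ that starts at $q=(\xi,1)$ with velocity $-w$. The corresponding planar trajectory arrives at $L$ in the state $(\xi-\lambda\cot\theta,\theta)$. We call $(\xi,w)$ \emph{regular} if that trajectory is regular. By Proposition \ref{p_basic}(i), almost every pair is regular.

For a regular pair, the reference motion regains the height $q_2=1$ at a finite time. Denote its velocity at that time by $\Phi(\xi,w)\in\mathbb{S}^2_+$. By Lemma \ref{l_zero}, the coordinates of $\Phi(\xi,w)$ are $(\theta',\pi-\psi)$, where $\theta'$ is the exit angle of the planar trajectory. Since $\wt\Sigma$ has period $1$, the shift by $\lambda\cot\theta$ does not affect the law of $\theta'$ when $\xi$ is uniform. Therefore
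\begin{equation}\label{e_rep}
\KK_\nu(y,w;\cdot)=\int_0^1\delta_{(y,\Phi(\xi,w))}\dd\xi,\qquad\text{where }\nu=\nu^{\wt\Sigma}.
\end{equation}

\subsection{Continuous dependence}

The next lemma is the usual stability of a finite billiard trajectory.

\begin{lemma}\label{l_cont}
Consider a motion with $\epsilon=0$ that has finitely many impacts during $[0,T]$, all regular, and satisfies $q(0),q(T)\notin\Sigma$. Let $\epsilon_k\to0$, and take initial states converging to its initial state. For large $k$, the corresponding motions are defined on $[0,T]$ and have the same number of impacts, all regular. Their states at time $T$ converge to that of the given motion.
\end{lemma}

\begin{proof}
If $\Sigma$ is ignored, the solution of (\ref{e_free}) is jointly continuous in time, the initial state and $\epsilon$. This settles the case of no impacts, since the path then keeps a positive distance from $\Sigma$. By subdividing $[0,T]$ and using induction, we may assume that there is exactly one impact, at time $\tau$.

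Take $f$ as above near $q(\tau)$. The derivative $\nabla f(q)\cdot V_\beta w$ is a continuous function of the state. It is negative in the state $z^-$ just before the impact and positive in the state $z^+$ just after it. Choose a small $\eta>0$ so that, for small $\epsilon$, it keeps these signs for $|s|\leq2\eta$ along all free motions that start near $z^-$ or $z^+$, respectively.

For large $k$, the $k$th free motion misses $\Sigma$ during $[0,\tau-\eta]$, by compactness, and is near $z^-$ at time $\tau$. So on $[\tau-\eta,\tau+\eta]$ the function $f$ decreases strictly along it and has a single zero $\tau_k$, and $\tau_k\to\tau$. The impact at $\tau_k$ is regular. By continuity of (\ref{e_impact}), the state just after it tends to $z^+$. The ensuing free motion misses $\Sigma$ during $(\tau_k,\tau+\eta]$ because $f$ increases, and during $[\tau+\eta,T]$ by compactness. Its state at time $T$ converges by continuity.
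\end{proof}

\section{Proofs of Main Results}\label{s_main}

\subsection{A single collision}

Fix a cell $\Sigma$. Start the disk at $y=(x_1,0,\alpha)$ with velocity $-w$, and select the satellite whose initial angle $\beta$ lies in $[-\rho/2,\rho/2)$. Let $t_0\geq0$ be the first time at which its free motion has $q_2\leq1$. By (\ref{e_q}), $t_0$ does not depend on $x_1$, and at that time
\begin{equation}\label{e_shift}
\epsilon q_1=x_1+\zeta,\qquad\text{where }\zeta=\zeta(\epsilon,\alpha,w)\text{ does not depend on }x_1 .
\end{equation}
For $0<\kappa<1/4$, let
\[
Z_\kappa=\{\alpha:\dist(\alpha,\tfrac{\rho}{2}\Z)\geq\kappa\rho\}.
\]
This set has period $\rho/2$ and omits a fraction $4\kappa$ of each period.

\begin{lemma}\label{l_one}
Fix $\kappa$ and a regular pair $(\xi,w)$. As $\epsilon\to0$,
\[
K^{\Sigma,\epsilon}(y,w)-(y,\Phi(\xi,w))\to0,
\]
uniformly over those $y=(x_1,0,\alpha)$ for which $\alpha\in Z_\kappa$ and $x_1+\zeta\in\epsilon(\xi+\Z)$.
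\end{lemma}

\begin{proof}
We take $\epsilon$ small. Constants may depend on $\kappa,\xi,w$, but not on $y$. We first run the one-satellite system, in the original time $t$, and then check that the rest of the disk stays clear of the wall.

The speed is $1$, so in any time $O(\rho^2)$ both $y$ and $\beta$ change by $O(\rho^2)$. Since $\alpha\in Z_\kappa$, throughout such a time we have
\begin{equation}\label{e_beta}
\kappa\rho/2\leq|\beta|\leq(1-\kappa)\rho/2 .
\end{equation}
Thus $1-\cos\beta$ is of exact order $\rho^2$, which is much larger than $\epsilon$ by (\ref{e_rho}). Moreover, by (\ref{e_q}),
\begin{equation}\label{e_height}
\epsilon q_2=x_2+(1-\cos\beta),\qquad
\frac{\mathrm{d}(\epsilon q_2)}{\mathrm{d}t}=\frac{\mathrm{d}x_2}{\mathrm{d}t}+O(\rho).
\end{equation}

\textit{Step 1: descent.} Initially $\epsilon q_2$ is of order $\rho^2$ and exceeds $\epsilon$. It falls at a rate of at least $v_2/2$, so $t_0=O(\rho^2)$. There is no impact before $t_0$, because $q_2>1$. At time $t_0$ the velocity is $-w$, the angle $\beta$ is $O(\rho)$, and $q=(\xi,1)$ up to a period of $\Sigma$, by (\ref{e_shift}). This state tends to the initial state of the reference motion, uniformly in $y$.

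\textit{Step 2: contact.} Let $T$ be the time at which the reference motion regains the height $1$. By Lemma \ref{l_cont}, at time $t_1=t_0+\epsilon T$ we have $q_2=1+o(1)$, and the velocity is $w'=\Phi(\xi,w)+o(1)$. There has been no return to $\mathbf{P}$ so far. Indeed, $x_2=-tv_2<0$ on $(0,t_0]$, and on $[t_0,t_1]$ we have $q_2=O(1)$, so that $x_2<0$ by (\ref{e_height}).

\textit{Step 3: ascent.} The vertical component of $w'$ is bounded below by a positive constant, and $|x_2|=O(\rho^2)$ at time $t_1$. Free motion therefore reaches $\mathbf{P}$ after a further time $O(\rho^2)$. Meanwhile $q_2$ increases, by (\ref{e_height}), so there is no further impact. The whole motion takes time $O(\rho^2)$ and ends in the state $(y+O(\rho^2),w')$.

\textit{Step 4: the rest of the disk.} By B3, $q_2\geq-1$ throughout, so the selected satellite has height at least $-1-\epsilon$. By (\ref{e_beta}), every other satellite makes an angle of at least $(1+\kappa)\rho/2$ with the downward vertical. It is therefore higher than the selected one by at least
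\[
\cos\frac{(1-\kappa)\rho}{2}-\cos\frac{(1+\kappa)\rho}{2}
=2\sin\frac{\rho}{2}\,\sin\frac{\kappa\rho}{2}>\epsilon .
\]
Also $x_2\geq-\epsilon-\rho^2/8$ by (\ref{e_height}), so the inner body has height at least $x_2-1+2\rho^2>-1$. The wall lies at heights at most $-1$, so only the selected satellite can touch it. The motion described above is thus the true motion of the disk.
\end{proof}

\subsection{The pure scaling case}

\begin{proof}[Proof of Theorem \ref{t_scaling}]
The second limit is Proposition \ref{p_basic}(ii). For the first, let $h\in C_c((\mathbf{P}\times\mathbb{S}^2_+)^2)$ and write $K=K^{\Sigma,\epsilon}$. With $\alpha$ and $w$ fixed, substitute $x_1=\epsilon(\xi+j)-\zeta$, where $\xi\in[0,1)$ and $j\in\Z$. Writing $y_j=(\epsilon(\xi+j)-\zeta,0,\alpha)$, we obtain
\[
\int_{\mathbf{P}}h(y,w,K(y,w))\dd y=\int_0^1 I_\epsilon(\xi,w)\dd\xi,
\]
where
\[
I_\epsilon(\xi,w)=\int_\R\epsilon\sum_{j\in\Z}h(y_j,w,K(y_j,w))\dd\alpha .
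\]
Only a fixed bounded interval of $\alpha$ contributes, with $O(\epsilon^{-1})$ values of $j$ for each $\alpha$. Hence $I_\epsilon$ is uniformly bounded.

Fix a regular pair $(\xi,w)$, and replace $K(y_j,w)$ by $(y_j,\Phi(\xi,w))$. By Lemma \ref{l_one} and the uniform continuity of $h$, the integral over $Z_\kappa$ changes by $o(1)$. The integral over the complement of $Z_\kappa$ changes by at most $C\kappa$, where $C$ depends only on $h$. After the replacement, the sum is a Riemann sum in $x_1$ of mesh $\epsilon$, and it converges uniformly in $\alpha$. Letting $\epsilon\to0$ and then $\kappa\to0$ gives
\[
I_\epsilon(\xi,w)\to\int_{\mathbf{P}}h(y,w,y,\Phi(\xi,w))\dd y .
\]
Now integrate over $(\xi,w)$. By bounded convergence and (\ref{e_rep}), $\KK^{\Sigma,\epsilon}\to\KK_\nu$.
\end{proof}

\subsection{General sequences of cells}

\begin{proof}[Proof of Theorem \ref{t_dich}]
By (\ref{e_K}), the integral of a test function $h$ against $\KK_\nu$ equals $\int g\dd\nu$, where
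\[
g(\theta,\theta')=\int h(y,\theta,\psi,y,\theta',\pi-\psi)\sin^2\psi\dd y\dd\psi .
\]
The functions $g$ so obtained are exactly those in $C_c((0,\pi)^2)$. Hence $\nu\mapsto\KK_\nu$ is continuous and injective. Since $\mathcal{S}$ is compact, this map is a homeomorphism onto a closed set.

Let $\nu_i=\nu^{\wt\Sigma_i}$, and let $d$ be a metric for convergence of kernels. By Theorem \ref{t_scaling}, we can choose decreasing numbers $b_i>0$ such that
\[
d(\KK^{\Sigma_i,\epsilon},\KK_{\nu_i})\leq1/i\qquad\text{for }0<\epsilon\leq b_i .
\]
Then, for any sequence $\epsilon_i\leq b_i$,
\begin{equation}\label{e_equiv}
\KK^{\Sigma_i,\epsilon_i}\to\KK
\quad\Longleftrightarrow\quad
\nu_i\to\nu\text{ and }\KK=\KK_\nu\text{ for some }\nu\in\mathcal{S}.
\end{equation}
Thus (A) holds if the sequence $\nu_i$ converges, and (B) holds otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_class}]
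In both directions we use a sequence $\epsilon_i\to0$ that lies below the thresholds just constructed and below those fixed in the definition of $\mathcal{A}_0$.

Suppose the cells $\Sigma_i$ satisfy (A) with limit $\KK$. By (\ref{e_equiv}), $\KK=\KK_\nu$ with $\nu=\lim\nu^{\wt\Sigma_i}$. Proposition \ref{p_basic}(ii) then gives the assertion about $\PP_\nu$, for all sequences of scales.

Conversely, let $\nu\in\mathcal{S}$. By Proposition \ref{p_dense} there are cells $C_i$ with $\nu^{C_i}\to\nu$. Since $\lambda>1$, the sets $\Sigma_i=\{(x_1,x_2/\lambda):(x_1,x_2)\in C_i\}$ are cells, and $\wt\Sigma_i=C_i$. By (\ref{e_equiv}), $\KK^{\Sigma_i,\epsilon_i}\to\KK_\nu$. This rules out (B), so $\KK_\nu\in\mathcal{A}_0$.
\end{proof}

\section{Rough Reflections in the Plane}\label{s_plane}

\subsection{The billiard map and the invariant measure}\label{ss_inv}

We recall why billiards preserve the cosine measure; compare [\ref{Tab}, Chapter 3]. Let $\gamma$ be a $C^2$ arc parametrized by length. The oriented line through $\gamma(s)$ with direction $e(\vartheta)$ has coordinates $(p,\vartheta)$, where $p=\det(\gamma(s),e(\vartheta))$. If it makes the angle $\varphi\in(0,\pi)$ with the arc, then
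\begin{equation}\label{e_lines}
\mathrm{d}p\dd\vartheta=\sin\varphi\dd s\dd\varphi .
\end{equation}
Free flight preserves the left side, and reflection preserves the right side. So near any finite trajectory with regular reflections, the billiard map is a $C^1$ diffeomorphism that preserves this measure. On $L$, the measure is $\Lambda^1$.

\begin{proof}[Proof of Proposition \ref{p_basic}]
(i) Apart from corners, $L\cap\Sigma$ consists of horizontal arcs, on which $P^{\Sigma,1}(x,\theta)=(x,\pi-\theta)$. For the rest of $L$, consider the billiard in $\{x_2<0\}\smallsetminus\Sigma$ modulo integer translations, with $L\smallsetminus\Sigma$ acting as a mirror. The boundary has finite length, so the measure (\ref{e_lines}) is finite.

Lines that are horizontal, pass through a corner, or are tangent to an arc lie on countably many $C^1$ curves in the $(p,\vartheta)$-plane. They therefore form a null set. Hence the billiard map is defined almost everywhere. It is injective and preserves measure, so its iterates are also defined almost everywhere. By Poincar\'e recurrence [\ref{CFS}, Chapter 1], almost every trajectory starting on $L\smallsetminus\Sigma$ returns there, and the first return map preserves measure.

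Thus almost every trajectory is regular, and $P^{\Sigma,1}$ preserves $\Lambda^1$ on $(\R/\Z)\times(0,\pi)$. By time reversal it is an involution. It follows that $\nu^\Sigma\in\mathcal{S}$.

(ii) First take $\epsilon=1$. We claim that no integer lies strictly between $x$ and $x'$. Otherwise, reversing time if necessary, we have $x<k<x'$, where $k$ is the largest integer below $x'$. Since $(x',0)\notin\Sigma$, it follows that $x<k<x'<k+\ell$, with $\ell$ as in B5. Push the trajectory slightly off $\Sigma$ at its reflection points. It then misses the path in $\Sigma$ from $(k,0)$ to $(k+\ell,0)$. But two paths in a closed half-plane with interlaced endpoints on its edge must meet. This proves the claim.

By scaling, if $x\in(j\epsilon_i,(j+1)\epsilon_i)$, then $x$ and $x'$ are both within $\epsilon_i$ of $j\epsilon_i$. For a test function $h$, uniform continuity and periodicity give
\[
\int h(x,\theta,P^{\Sigma_i,\epsilon_i}(x,\theta))\dd\Lambda^1
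=\int\epsilon_i\sum_{j\in\Z} h(j\epsilon_i,\theta,j\epsilon_i,\theta')\dd\nu^{\Sigma_i}+o(1).
\]
The Riemann sums converge uniformly to $\int h(x,\theta,x,\theta')\dd x$. Since $\nu^{\Sigma_i}\to\nu$, the result follows.
\end{proof}

\subsection{An exact pair of mirrors}

\begin{lemma}\label{l_mirror}
Let $I,I'\subset(0,\pi)$ be disjoint compact intervals, and let $\sigma:I\to I'$ be a smooth decreasing diffeomorphism. There is a smooth function $r:I\cup I'\to(0,1)$ with the following property. Put $a(\phi)=-r(\phi)e(\phi)$, and define a pair of obstacles by
\[
R=\{t\,a(\phi):\phi\in I\cup I',\ 1\leq t\leq2\}.
\]
For every $\theta$ in the interior of $I$, the path $0\to a(\theta)\to a(\sigma\theta)\to0$ meets $R$ only at $a(\theta)$ and $a(\sigma\theta)$, and it makes a regular specular reflection at each of these points.
\end{lemma}

\begin{proof}
We choose $r$ so that these paths have the least perimeter among all triangles with vertices $0,a(\phi),a(\phi')$, where $\phi\in I$ and $\phi'\in I'$.

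\textit{Step 1.} Let $c(\phi,\phi')=\log\sin^2\frac{\phi-\phi'}{2}$. Define $u$, first on $I$ and then on $I'$, by
\[
\frac{\mathrm{d}u}{\mathrm{d}\phi}(\phi)=\cot\frac{\phi-\sigma\phi}{2},\qquad
u(\sigma\phi)=c(\phi,\sigma\phi)-u(\phi),\qquad\phi\in I .
\]
For fixed $\phi'\in I'$, the function $\phi\mapsto c(\phi,\phi')-u(\phi)-u(\phi')$ vanishes at $\sigma^{-1}\phi'$. Its derivative is
\[
\cot\frac{\phi-\phi'}{2}-\cot\frac{\phi-\sigma\phi}{2}.
\]
Both arguments lie in $(0,\pi/2)$ or both lie in $(-\pi/2,0)$. So the derivative has the sign of $\phi'-\sigma\phi$, which is the sign of $\phi-\sigma^{-1}\phi'$ because $\sigma$ decreases. Hence
\begin{equation}\label{e_dual}
u(\phi)+u(\phi')\leq c(\phi,\phi'),\qquad\text{with equality exactly when }\phi'=\sigma\phi .
\end{equation}

\textit{Step 2.} Set $r=1/(1+\exp u)$, and abbreviate $r_1=r(\phi)$, $r_2=r(\phi')$. By the law of cosines,
\begin{align*}
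|a(\phi)-a(\phi')|^2-(2-r_1-r_2)^2
&=4r_1r_2\sin^2\tfrac{\phi-\phi'}{2}-4(1-r_1)(1-r_2)\\
&=4r_1r_2\bigl[\exp c(\phi,\phi')-\exp(u(\phi)+u(\phi'))\bigr].
\end{align*}
By (\ref{e_dual}), the triangle with vertices $0,a(\phi),a(\phi')$ has perimeter at least $2$, with equality exactly when $\phi'=\sigma\phi$.

\textit{Step 3.} Let $\Delta$ be the triangle with vertices $0,a(\theta),a(\sigma\theta)$. It is nondegenerate. Its perimeter is stationary in $\phi$ and in $\phi'$, so at each of the last two vertices the curve $a$ is perpendicular to the angle bisector of $\Delta$. This gives both the law of reflection and transversality.

The two radial sides of $\Delta$ meet $R$ only at their ends. Suppose that the third side contains $t\,a(\phi)$, with $t\geq1$ and $\phi\in I$. Then $a(\phi)\in\Delta$ by convexity. The triangle with vertices $0,a(\phi),a(\sigma\theta)$ is therefore contained in $\Delta$, and so has perimeter at most $2$. By Step 2, $\phi=\theta$, and hence $t=1$. The case $\phi\in I'$ is the same.
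\end{proof}

\subsection{Construction of the cells}

\begin{proof}[Proof of Proposition \ref{p_dense}]
Let $\nu\in\mathcal{S}$ and $\eta>0$.

\textit{Step 1: pairing directions.} Partition $(0,\pi)$ into finitely many intervals $U_j$ of length less than $\eta$. Divide each $U_j$ into intervals $U_{jk}$ with $\mu(U_{jk})=\nu(U_j\times U_k)$, and discard those of measure zero. Pair $U_{jk}$ with $U_{kj}$ for $j\neq k$. Split each $U_{jj}$ into two intervals of equal measure, and pair these with each other.

Let $\sigma$ be the involution that exchanges the members of each pair by the decreasing $\mu$-preserving map. On each pair, $\cos\sigma\theta+\cos\theta$ is constant. The image $\nu_\sigma$ of $\mu$ under $\theta\mapsto(\theta,\sigma\theta)$ satisfies
\begin{equation}\label{e_boxes}
\nu_\sigma(U_j\times U_k)=\nu(U_j\times U_k)\qquad\text{for all }j,k .
\end{equation}
Shrink each pair to compact intervals $I$ and $\sigma(I)$ in the interiors of its members. Do this so that the union $E$ of all these disjoint intervals omits $\mu$-measure less than $\eta$.

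\textit{Step 2: placing the mirrors.} Apply Lemma \ref{l_mirror} to each pair. Its obstacles and its chords $[a(\theta),a(\sigma\theta)]$ form a compact subset of the open lower half-plane, so they lie in an annulus centered at $0$. Dilate the different pairs about $0$ until their annuli are disjoint. The chords of one pair then miss the obstacles of the others. So do its radial segments, since the intervals of directions are disjoint. Thus, for $\theta$ in the interior of $E$, a particle entering at $0$ with angle $\theta$ returns to $0$ with angle $\sigma\theta$, after two regular reflections.

\textit{Step 3: one hollow.} By \S\ref{ss_inv}, near each such state $(0,\theta)$ the return map $(x,\theta)\mapsto(X,\Theta)$ of these obstacles is $C^1$ and preserves $\Lambda^1$. Since $X(0,\theta)=0$ and $\Theta(0,\theta)=\sigma\theta$, its Jacobian matrix at $(0,\theta)$ is triangular, and
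\[
|\partial_xX(0,\theta)|\,|\sigma'(\theta)|\sin\sigma\theta=\sin\theta .
\]
Because $\sigma$ preserves $\mu$, this says that $|\partial_xX(0,\theta)|=1$. Consequently, for fixed $|\xi|<1$,
\begin{equation}\label{e_back}
|X(t\xi,\theta)|=t|\xi|+o(t)<t
\quad\text{and}\quad
|\Theta(t\xi,\theta)-\sigma\theta|<\eta
\end{equation}
for all small $t>0$.

Consider the trapezoid
\[
H_t=\{(x_1,x_2):-M\leq x_2\leq0,\ |x_1|\leq t+M|x_2|\},
\]
where $M$ is so large that all obstacles lie in the interior of $H_0$. Regard $H_t$, with the obstacles inside it, as a hollow whose opening is the top side. For small $t$, the trajectory in (\ref{e_back}) has both ends in the opening and both reflection points in the interior of $H_t$. By convexity it misses the other three sides.

By bounded convergence, we can fix $t$ so that a particle entering the hollow at $(t\xi,\theta)$ leaves with $|\theta'-\sigma\theta|<\eta$, except on a set of $\frac12\mathrm{d}\xi\,\mu(\mathrm{d}\theta)$-measure less than $2\eta$. This property is unchanged by dilations and horizontal translations of the hollow.

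\textit{Step 4: packing.} We place finitely many disjoint dilated and translated copies of $H_t$ in $(0,1)\times(-1,0]$, with openings in $L$ of total length greater than $1-\eta$.

Suppose that finitely many copies have been placed. They meet $L$ only in their top sides. Choose finitely many closed intervals that make up two thirds of the uncovered part of $(0,1)$. These are at a positive distance from the existing copies. Within them, choose finitely many disjoint closed intervals that make up half of the uncovered part. Beneath each, place the copy of $H_t$ whose horizontal projection is that interval. If the intervals are short enough, the new copies have depth less than $1$ and miss the old ones. This multiplies the uncovered length by the fixed factor $1-\frac{t}{2(t+M^2)}$, so finitely many rounds suffice.

Remove these trapezoids and their integer translates from the lower half-plane, take the closure, and add the obstacles inside each trapezoid. The resulting set $\Sigma$ clearly satisfies B1, B3 and B4. It satisfies B2 because the obstacles are disjoint closed Jordan domains in the interiors of the hollows. It satisfies B5 because it contains the left, bottom and right sides of $[0,1]\times[-1,0]$.

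For this cell, $|\theta'-\sigma\theta|<\eta$ outside a subset of $[0,1)\times(0,\pi)$ of $\Lambda^1$-measure less than $4\eta$. Together with (\ref{e_boxes}), this shows that $\int g\dd\nu^\Sigma\to\int g\dd\nu$ as $\eta\to0$, for every uniformly continuous function $g$ on $(0,\pi)^2$.
\end{proof}

\section{References}

\begin{enumerate}
\item O. Angel, K. Burdzy and S. Sheffield, \textit{Deterministic approximations of random reflectors}, Trans. Amer. Math. Soc. \textbf{365} (2013), 6367--6383.\label{ABS}

\item D. S. Broomhead and E. Gutkin, \textit{The dynamics of billiards with no-slip collisions}, Phys. D \textbf{67} (1993), 188--197.\label{BG}

\item I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, \textit{Ergodic Theory}, Springer, New York, 1982.\label{CFS}

\item R. Feres, \textit{Random walks derived from billiards}, in Dynamics, Ergodic Theory, and Geometry, Math. Sci. Res. Inst. Publ. \textbf{54}, Cambridge University Press, 2007, 179--222.\label{Fer}

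\item T. Glimm and V. Oliker, \textit{Optical design of single reflector systems and the Monge--Kantorovich mass transfer problem}, J. Math. Sci. \textbf{117} (2003), 4096--4108.\label{GO}

\item O. Kallenberg, \textit{Foundations of Modern Probability}, 2nd ed., Springer, New York, 2002.\label{Kal}

\item A. Plakhov, \textit{Billiard scattering on rough sets: two-dimensional case}, SIAM J. Math. Anal. \textbf{40} (2009), 2155--2178.\label{Pla}

\item P. Rudzis, \textit{Rough collisions}, 2022. arXiv:2203.09102.\label{Rud}

\item P. Rudzis, \textit{Semi-deterministic processes with applications in random billiards}. arXiv:2401.00378.\label{Rud2}

\item S. Tabachnikov, \textit{Geometry and Billiards}, Student Mathematical Library \textbf{30}, American Mathematical Society, 2005.\label{Tab}

\item S. Tabachnikov, \textit{Two variations on the periscope theorem}, 2019. arXiv:1908.08359.\label{Tab2}

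\item X.-J. Wang, \textit{On the design of a reflector antenna II}, Calc. Var. Partial Differential Equations \textbf{20} (2004), 329--341.\label{Wang}
\end{enumerate}

\end{document}
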